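# Optimal Distribution-Free Confidence Bands for Center-Outward Quantiles and Brenier Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Kolmogorov's band for a univariate quantile function is valid for every distribution and every sample size. In dimension $d\ge2$, quantile functions are defined by measure transportation, and no simultaneous confidence band has been available for them. We construct one by inverting a distribution-free test of the center-outward ranks. Its coverage holds in finite samples for every distribution on $\mathbb R^d$, with no smoothness, support or moment condition. Wherever the quantile function is locally regular, and provided the tails are light, its width is $n^{-1/d}$ up to logarithmic factors. For $d\ge3$ and compactly supported distributions, a refined band has width of order $(\log n/n)^{1/d}$. No universally valid band is narrower in order at any such distribution. We also give a wider band that is computable by linear programming.

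## 1 Introduction

Quantiles are rarely reported without a statement of their accuracy. On the real line, the standard simultaneous statement follows from the fact that $F(X_1),\dots,F(X_n)$ are i.i.d. uniform, so that their Kolmogorov distance to the uniform law is a pivot. In $\mathbb R^d$, the quantile function of $P$ is the gradient of a convex function pushing a reference law forward to $P$ (Chernozhukov et al., 2017; Hallin et al., 2021). It is called the center-outward quantile function, or the Brenier map. Much is known about estimating it and little about confidence bands for it.

### 1.1 Inference for transport maps

Balakrishnan et al. (2025) survey the subject. Ponnoprat et al. (2024) obtain asymptotic uniform bands for $d=1$. In higher dimensions, the available results are of three kinds.

(a) Some concern other targets: scalar functionals of the map (Kono, 2026), potentials in low dimension (González-Sanz et al., 2026), or entropic regularizations (Arenas-Velilla et al., 2026).

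(b) Some concern the map itself, asymptotically and in special models. Manole et al. (2023) prove pointwise limit theorems for smooth densities on the torus, and Sadhu et al. (2024) treat finitely supported distributions.

(c) Stability inequalities (Delalande and Mérigot, 2023; the sharp exponent $1/3$ is due to OpenAI, 2026) yield $L^2$ confidence balls when the support lies in a known compact set. Their radius is of order $n^{-1/(3d)}$ at best.

To our knowledge, there is no simultaneous band for the map of a continuous distribution in dimension $d\ge2$, and the best possible width of such a band is unknown.

### 1.2 Rank-based bands

Hallin, Hlubinka and Hudecová (2020) build tests for multiple-output regression on two facts. Center-outward ranks are distribution-free, and empirical ranks can replace population ranks with a small error in quadratic mean. We apply these two ideas to the quantile function itself. The first provides a pivot, hence validity. A quantitative form of the second, holding for *every* rank vector that the pivot fails to reject, is the starting point for bounding the width.

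Several other ideas are borrowed. Latent uniform ranks serve as pivots in Chernozhukov et al. (2009), and tests are inverted under shape constraints by Hengartner and Stark (1995) and Dümbgen (2003). Our quadratic-mean bound is related to the stability arguments of Ghosal and Sen (2022) and Manole et al. (2024). Linearizing the Monge–Ampère equation scale by scale, for rough measures, is the idea of Goldman et al. (2021). We close that argument by blow-up and a Liouville theorem, as Simon (1997) does for Schauder estimates. The lower bound is in the spirit of Low (1997).

### 1.3 A motivating example

One might hope to surround the empirical ranks by a band of fixed, vanishing radius, as in dimension one. This is impossible.

Let the reference law and $W=(W_1,W_2)$ be uniform on the unit square, and let $X=(W_1,tW_2)$. The population rank of $X$ is $W$ for every $t>0$. Fix $n$ and a grid whose points have distinct first coordinates. As $t\to0$, the optimal assignment of the sample to the grid eventually depends on first coordinates only. The second coordinate of an empirical rank then becomes independent of $W_2$, and misses it by at least $1/4$ with probability at least $1/2$.

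Thus empirical ranks are not consistent uniformly in $P$. The shape of a valid band must be determined by the data.

### 1.4 Outline of the paper

Section 2 introduces the pivot. Section 3 contains the main technical results, two deterministic comparisons between rank vectors. Section 4 defines the bands and establishes their validity, their width, and a matching lower bound. Section 5 deals with quantile contours and computation. All proofs are in the Appendix.

## 2 Center-outward quantiles and ranks in $\mathbb R^d$

### 2.1 Quantile functions

Let $d\ge2$. The reference law $\mu$, with density $q$ on a set $\Omega$, is one of the following.

- *Spherical case.* $\Omega$ is the open unit ball, and $\mu$ is the law of a uniform direction times an independent uniform radius. Put $\Omega_0=\Omega\setminus\{0\}$ and $\Theta(u)=|u|^{1/d}u/|u|$, with $\Theta(0)=0$.
- *Uniform case.* $\Omega$ is a bounded convex open set and $\mu$ is uniform on it. Put $\Omega_0=\Omega$ and $\Theta(u)=u$.

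In both cases $\Theta$ pushes $\mu$ forward to the uniform law $\lambda$ on $\Omega$.

For every probability measure $P$ on $\mathbb R^d$ there is a convex function $\psi_P:\Omega\to\mathbb R$, unique up to a constant, with $\nabla\psi_P\#\mu=P$ (McCann, 1995). The *quantile function* of $P$ is the subdifferential $Q_P=\partial\psi_P$, which may be set-valued.

### 2.2 Ranks and their Kolmogorov statistic

Call $v=(v_1,\dots,v_n)\in\Omega^n$ a *rank vector under $P$* of the points $X_1,\dots,X_n$ if $X_i\in Q_P(v_i)$ for all $i$. Its *Kolmogorov statistic* is
$$T(v)=W_\infty\Big(n^{-1}\sum_{i=1}^n\delta_{\Theta(v_i)},\ \lambda\Big),$$
where $W_\infty$ is the smallest essential supremum of the distance over all couplings. For the uniform law on $(0,1)$, this is exactly the classical Kolmogorov statistic.

We also use the discrepancy
$$S(P,P')=\sup_A\big|\sqrt{P(A)}-\sqrt{P'(A)}\big|,$$
where $A$ ranges over *boxes*, that is, products of intervals. Put
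$$\delta_n=\begin{cases}(\log n/n)^{1/d},& d\ge3,\\ (\log n)^{3/4}n^{-1/2},& d=2,\end{cases}\qquad t_n=\frac{\{2d\log(n+1)+\log(2n)\}^{1/2}+(2d)^{1/2}}{\sqrt n}.$$

### 2.3 Main properties

**Proposition 2.1.** *Let $X_1,\dots,X_n$ be i.i.d. with arbitrary law $P$, and let $P_n$ be their empirical measure.*

*(i) On an extension of the probability space, there is a rank vector $U$ under $P$ whose entries are i.i.d. with law $\mu$. If $P$ is absolutely continuous, it is almost surely the only rank vector under $P$.*

*(ii) There is $C_0=C_0(\mu)$ such that $\Pr(T(U)>C_0\delta_n)\le1/n$ for all large $n$.*

*(iii) $\Pr(S(P_n,P)>t_n)\le1/n$ for all $n$.*

The proof is in Appendix A.1. By (i), the law of $T(U)$ does not depend on $P$. Let $c_n(\alpha)$ be the smallest $c$ with $\Pr(T(U)>c)\le\alpha$. It can be simulated once and for all.

## 3 Quadratic-mean and uniform comparison of rank vectors

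The results of this section are deterministic. We compare a law $P$, with potential $\psi_0=\psi_P$, to an *arbitrary* law $P'$, with potential $\psi=\psi_{P'}$. The only regularity condition is local and bears on $P$ alone.

**Assumption 3.1.** On an open set $O\subset\Omega_0$, the function $\psi_0$ is of class $C^{2,\gamma}_{\rm loc}$ for some $\gamma\in(0,1]$, and $D^2\psi_0$ is positive definite.

In the spherical case, this holds with $O=\Omega_0$ when $P$ has a positive, locally Hölder density on $\mathbb R^d$ (Figalli, 2018). In the uniform case, it holds with $O=\Omega$ when $P$ has a Hölder density, bounded away from zero, on a bounded convex set (Caffarelli, 1992). Away from $Q_P(O)$, the law $P$ may have atoms, singular parts and holes.

**Assumption 3.2.** The points $X_1,\dots,X_n$ have a rank vector $u$ under $P$ and a rank vector $v$ under $P'$, with $T(u)\le\varepsilon$ and $T(v)\le\varepsilon$, where $0<\varepsilon\le1/2$.

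Write
$$L=1+\max_i|X_i|,\qquad \eta=\varepsilon\sqrt L,\qquad m(z)=\max_{p\in\partial\psi(z)}|p-\nabla\psi_0(z)|\quad(z\in O).$$
Constants $c,C$ depend on $\mu$, on $O$, and on the compact sets involved. They depend on $P$ only through $\gamma$ and through bounds on $\nabla\psi_0$, on $(D^2\psi_0)^{-1}$, and on the $C^\gamma$ norm of $D^2\psi_0$ over a compact subset of $O$. They never depend on $n$, $\varepsilon$, $P'$ or the $X_i$.

**Proposition 3.1 (Quadratic mean).** *Under Assumptions 3.1 and 3.2, for every compact $K\subset O$,*
$$n^{-1}\sum_{i:\,u_i\in K}|v_i-u_i|^2\le C\eta^2 .$$

Monotonicity alone turns this into a uniform bound of order $\eta^{2/(d+2)}$. The next result removes the loss in the exponent.

**Proposition 3.2 (Uniform comparison).** *Let Assumptions 3.1 and 3.2 hold, and let $K\subset O$ be compact. There are $c,C>0$ such that, whenever $\eta\le c$,*

*(i) $\sup_Km\le C\{\eta+\varepsilon\log(1/\varepsilon)\}$;*

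*(ii) $\sup_Km\le C\eta$, if moreover $d\ge3$ and $S(P,P')\le\varepsilon^{d/2}$.*

The proofs are in Appendices A.3 and A.4.

## 4 Confidence bands

### 4.1 Construction and validity

Fix $\alpha\in(0,1)$. The *Kolmogorov band* is
$$\mathcal B_n(z)=\bigcup Q_{P'}(z),\qquad z\in\Omega,$$
where the union is over all laws $P'$ under which the sample has a rank vector $v$ with $T(v)\le c_n(\alpha)$.

For $n>1/\alpha$, the *refined band* $\mathcal B_n^*$ is defined in the same way, with the two requirements
$$T(v)\le c_n(\alpha-1/n)\qquad\text{and}\qquad S(P_n,P')\le t_n .$$

Neither band involves a bandwidth or an unknown constant. Probabilities of possibly nonmeasurable events are understood as inner probabilities.

**Proposition 4.1 (Validity).** *For every law $P$ on $\mathbb R^d$ and every $n$,*
$$\Pr\big(Q_P(z)\subset\mathcal B_n(z)\text{ for all }z\in\Omega\big)\ge1-\alpha .$$
*The same holds for $\mathcal B_n^*$ when $n>1/\alpha$.*

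### 4.2 Width

For a band $\mathcal B$ and a compact $K\subset O$, put
$$\operatorname{rad}(\mathcal B,K)=\sup\{|x-\nabla\psi_0(z)|:\ z\in K,\ x\in\mathcal B(z)\}.$$
Then $\operatorname{diam}\mathcal B(z)\le2\operatorname{rad}(\mathcal B,K)$ on $K$. Let $L_n=1+\max_{i\le n}|X_i|$.

**Proposition 4.2 (Width).** *Let $P$ satisfy Assumption 3.1, and let $K\subset O$ be compact. Suppose that $\delta_n^2L_n\to0$ in probability, which holds if $\mathrm E|X_1|^d<\infty$. Then, with probability tending to one,*

*(i) $\operatorname{rad}(\mathcal B_n,K)$ and $\operatorname{rad}(\mathcal B^*_n,K)$ are at most $C\delta_n(\log n+\sqrt{L_n})$;*

*(ii) if $d\ge3$, $\operatorname{rad}(\mathcal B^*_n,K)\le C\sqrt{L_n}\,(\log n/n)^{1/d}$.*

Both propositions are proved in Appendix A.5. If $P$ has an exponential moment, then $L_n=O_P(\log n)$, so both bands have radius $O_P(\delta_n\log n)$. If $P$ has compact support, $L_n$ is bounded. The bands use no knowledge of the support, of the set $O$, or of the smoothness of $\psi_0$.

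### 4.3 Optimality

The following lower bound holds at each individual $P$, however smooth, and not only in the worst case over a class.

**Proposition 4.3 (Lower bound).** *Let $P$ satisfy Assumption 3.1, and let $K\subset O$ be compact with nonempty interior. There is $c>0$ with the following property. If a sequence of bands $\mathcal C_n$ covers $Q_{P'}$ on $K$ with probability at least $1-\alpha$ under every law $P'$, then, under $P$,*
$$\liminf_{n\to\infty}\Pr\Big(\sup_{z\in K}\operatorname{diam}\mathcal C_n(z)\ge c(\log n/n)^{1/d}\Big)\ge1-2\alpha .$$

The proof is in Appendix A.6. Combining the three propositions gives our main conclusion.

**Corollary 4.4.** *Let $d\ge3$ and $\alpha<1/2$. At every compactly supported $P$ satisfying Assumption 3.1, the smallest order of width that a universally valid band can have on such a set $K$ is $(\log n/n)^{1/d}$. The single band $\mathcal B_n^*$ attains it at all these $P$ and $K$. For $d\ge2$ and $P$ with an exponential moment, both bands are optimal up to a power of $\log n$.*

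## 5 Quantile contours and computation

### 5.1 Quantile contours

In the spherical case, the quantile contour of order $\tau$ is $\bigcup_{|z|=\tau}Q_P(z)$, and the median set is $Q_P(0)$. By Proposition 4.1, with probability at least $1-\alpha$, the sets $\bigcup_{|z|=\tau}\mathcal B_n(z)$ contain the corresponding contours for all $\tau\in[0,1)$ at once. This includes the median set.

If Assumption 3.1 holds with $O=\Omega_0$, Proposition 4.2 bounds the distance from any point of these sets to the true contour, uniformly for $\tau$ in compact subsets of $(0,1)$.

### 5.2 A band computable by linear programming

A finite set of pairs is cyclically monotone if and only if it lies in the subdifferential of a maximum of finitely many affine functions (Rockafellar, 1966). Any such maximum is the potential of some law. Hence $x\in\mathcal B_n(z)$ if and only if there are $v\in\Omega^n$ with $T(v)\le c_n(\alpha)$ and real numbers $a_0,\dots,a_n$ such that
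$$a_j\ge a_i+v_i\cdot(X_j-X_i),\qquad 0\le i,j\le n,\qquad\text{where }(v_0,X_0)=(z,x). \tag{5.1}$$
These constraints are linear in $(a,v)$. The constraint on $T(v)$ is not convex, so we relax it.

Take a grid $g\in\Omega^n$ with $T(g)\le c_n(\alpha)$, and label it so that pairing $g_i$ with $X_i$ is an optimal assignment. The $g_i$ are then empirical center-outward ranks. The dual variables $\varphi_j$ of the assignment define
$$\hat\chi(y)=\max_j\,(X_j\cdot y-\varphi_j),\qquad\text{with }\hat\chi(g_i)=X_i\cdot g_i-\varphi_i .$$
Put $\hat b_i(y)=\hat\chi(y)-X_i\cdot y+\varphi_i\ge0$ and
$$\hat\kappa=n^{-1}\sum_i\max_j\big\{(X_j-X_i)\cdot g_i-\varphi_j+\varphi_i+2d\,c_n(\alpha)|X_j-X_i|\big\}.$$

Let $\mathcal B_n^{\rm LP}(z)$ be the set of $x$ for which (5.1) has a solution with all $v_i$ in a fixed cube containing $\Omega$ and with $n^{-1}\sum_{i\ge1}\hat b_i(v_i)\le\hat\kappa$. Deciding whether $x\in\mathcal B_n^{\rm LP}(z)$ is a linear program with $O(n^2)$ constraints.

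**Proposition 5.1.** *We have $\mathcal B_n\subset\mathcal B_n^{\rm LP}$, so $\mathcal B_n^{\rm LP}$ is valid for every $P$ and $n$. If $P$ satisfies Assumption 3.1 and has an exponential moment, and $K\subset O$ is compact, then for some $a>0$, with probability tending to one,*
$$\operatorname{rad}(\mathcal B_n^{\rm LP},K)\le n^{-2/\{d(d+2)\}}(\log n)^a .$$

The proof is in Appendix A.7.

## 6 Conclusion and perspectives

The distribution-freeness of center-outward ranks yields assumption-free, finite-sample confidence bands for multivariate quantile functions. For $d\ge3$ and compactly supported laws, the refined band has the optimal order of width wherever the quantile function is regular.

Three questions remain. Our upper and lower bounds differ by logarithmic factors when $d=2$ or the tails are light but unbounded, and by more for polynomial tails. In the spherical case, the band is valid at the median, but we prove no rate there. Finally, we do not know a polynomial-time band with the optimal width: the rate we prove for the linear programming band is slower, and we have not studied its numerical performance.

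## Appendix: Proofs

### A.1 Proof of Proposition 2.1

(i) Let $U_0\sim\mu$. Draw each $U_i$, independently, from the conditional law of $U_0$ given $\nabla\psi_P(U_0)=X_i$. This gives a rank vector with i.i.d. entries of law $\mu$. The conjugate $\psi_P^*(x)=\sup_{z\in\Omega}\{x\cdot z-\psi_P(z)\}$ is finite and convex, hence differentiable almost everywhere. Since $X_i\in\partial\psi_P(v_i)$ implies $v_i\in\partial\psi_P^*(X_i)$, uniqueness follows when $P$ is absolutely continuous.

(ii) The $\Theta(U_i)$ are i.i.d. uniform on a bounded connected Lipschitz domain. For such a sample and any fixed $a>2$, the $W_\infty$ distance between the empirical measure and the uniform law is $O(\delta_n)$ outside an event of probability $O(n^{-a/2})$. This is Theorem 1.1 of García Trillos and Slepčev (2015), which extends Leighton and Shor (1989) and Shor and Yukich (1991). Take $a=4$.

(iii) Write each coordinate of $X_i$ as a nondecreasing function of a uniform variable. Boxes pull back to boxes, so we may assume that $P$ has uniform marginals on $[0,1]$.

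For a fixed set $A$, Chernoff's bound gives
$$\Pr\big(|\sqrt{P_n(A)}-\sqrt{P(A)}|>t\big)\le2e^{-nt^2},$$
because Kullback–Leibler divergence dominates squared Hellinger distance. Apply this to the at most $(n+1)^{2d}$ boxes with vertices in $\{0,1/n,\dots,1\}^d$, with $nt^2=2d\log(n+1)+\log(2n)$. Up to grid hyperplanes, which are null, every box lies between two such boxes (the inner one possibly empty) whose probabilities differ by at most $2d/n$. This adds $(2d/n)^{1/2}$ to the bound. ∎

### A.2 Preliminaries

Let $B(z,r)$ denote the closed ball. For a convex function $\chi$, put $\omega_\chi(z,r)=\operatorname{diam}\partial\chi(B(z,r))$. Let $c_0>0$ be a lower bound for the eigenvalues of $D^2\psi_0$ on the compact subset of $O$ under consideration.

Under Assumption 3.2, glue the two optimal couplings along $\lambda$. This gives a random triple $(Z,I,J)$ with $Z\sim\mu$, with $I$ and $J$ each uniform on $\{1,\dots,n\}$, and with $\Theta(u_I)$ and $\Theta(v_J)$ within $\varepsilon$ of $\Theta(Z)$.

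In the spherical case, $\Theta^{-1}(y)=|y|^{d-1}y$ has derivative of norm $d|y|^{d-1}$. Therefore
$$\max\{|Z-u_I|,|Z-v_J|\}\le\begin{cases}d\varepsilon&\text{in both cases},\\ d\varepsilon(|Z|^{1/d}+\varepsilon)&\text{in the spherical case}.\end{cases}\tag{A.1}$$

The first lemma is a local form of an estimate of Carlier et al. (2025).

**Lemma A.1.** *If $\chi$ is convex near $B(a,5R)$ and $0<r\le R$, then*
$$\int_{B(a,R)}\omega_\chi(z,r)\,dz\le C\,rR^{d-1}\omega_\chi(a,5R).$$

*Proof.* Fix $z$, and subtract a supporting affine function, so that $\chi\ge\chi(z)=0$. Subgradients on $B(z,r)$ are bounded by $r^{-1}\sup_{B(z,2r)}\chi$. By Jensen's inequality, this supremum is at most $3^d$ times the mean of $\chi$ on $B(z,3r)$.

By convexity along rays from $z$, that mean is at most $3r$ times the mean outward derivative of $\chi$ on the sphere of radius $3r$. The divergence theorem then gives
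$$\omega_\chi(z,r)\le Cr^{1-d}\Delta\chi(B(z,3r)),$$
where $\Delta\chi$ is a nonnegative measure. By Fubini's theorem, the integral in the statement is at most $Cr\,\Delta\chi(B(a,4R))$. Testing $\Delta\chi$ against a cutoff function bounds $\Delta\chi(B(a,4R))$ by $CR^{d-1}\omega_\chi(a,5R)$. ∎

**Lemma A.2.** *Suppose that $D^2\psi_0\ge c_0\,\mathrm{Id}$ and $m\le M$ on $B(z_0,\rho)\subset O$. Then, for all $z\in\Omega$ and $p\in\partial\psi(z)$,*
$$|p-\nabla\psi_0(z_0)|\ge c_0\min\{|z-z_0|,\rho\}-M .$$
*In particular, this holds for $\psi=\psi_0$ with $M=0$.*

*Proof.* We may assume $z\neq z_0$. Let $e=(z-z_0)/|z-z_0|$, $s=\min\{|z-z_0|,\rho\}$ and $z'=z_0+se$. By monotonicity, $p\cdot e\ge p'\cdot e$ for some $p'\in\partial\psi(z')$. Finally,
$$p'\cdot e\ge\nabla\psi_0(z')\cdot e-M\ge\nabla\psi_0(z_0)\cdot e+c_0s-M .\qquad∎$$

**Lemma A.3.** *Let $K\subset\operatorname{int}K'$, with $K$ and $K'\subset O$ compact. Let $u$ be a rank vector under $P$ with $T(u)\le\varepsilon$. Let $v_1,\dots,v_n\in\mathbb R^d$ satisfy*
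$$n^{-1}\sum_{u_i\in K'}|v_i-u_i|^2\le\xi^2,\qquad\text{where }\varepsilon\le\xi\le c .$$
*If $z\in K$ and $(p-X_i)\cdot(z-v_i)\ge0$ for all $i$, then $|p-\nabla\psi_0(z)|\le C\xi^{2/(d+2)}$.*

*Proof.* Let $t=C_1\xi^{2/(d+2)}$, with $C_1$ large. Let $e$ be the direction of $p-\nabla\psi_0(z)$.

By (A.1), the ball $B(z+te,t/10)$ contains at least $n\,\mu(B(z+te,t/10-d\varepsilon))\ge c\,nt^d$ of the $u_i$. One of them satisfies $|v_i-u_i|^2\le C\xi^2t^{-d}\le(t/10)^2$. For this $i$, we have $v_i\in B(z+te,t/5)$ and $|X_i-\nabla\psi_0(z)|\le Ct$. Hence
$$\tfrac45t\,|p-\nabla\psi_0(z)|\le(p-\nabla\psi_0(z))\cdot(v_i-z)\le(X_i-\nabla\psi_0(z))\cdot(v_i-z)\le Ct^2 .\qquad∎$$

### A.3 Proof of Proposition 3.1

Let $K'\subset O$ be a compact neighborhood of $K$. Put $L'=L+\sup_{K'}|\nabla\psi_0|\le CL$ and
$$\chi(y)=\sup_{|x|\le L'}\{x\cdot y-\psi_0^*(x)\}.$$
This function is convex and $L'$-Lipschitz on $\mathbb R^d$. It equals $\psi_0$ on $K'$, and $X_i\in\partial\chi(u_i)$ for all $i$. Define
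$$b_i(y)=\chi(y)-\chi(u_i)-X_i\cdot(y-u_i)\ge0 .$$

Since $X_I\in\partial\psi(v_I)$, we have $X_I\cdot(v_J-v_I)\le\psi(v_J)-\psi(v_I)$. The right side has mean zero, because $I$ and $J$ have the same law. For the same reason, $\mathrm E\chi(v_I)=\mathrm E\chi(v_J)$. Therefore
$$n^{-1}\sum_ib_i(v_i)=\mathrm E\,b_I(v_I)\le\mathrm E\,b_I(v_J)\le\mathrm E\big[|v_J-u_I|\,\omega_\chi(Z,d\varepsilon)\big].\tag{A.2}$$
The last step uses $b_I(v_J)\le(p-X_I)\cdot(v_J-u_I)$ for $p\in\partial\chi(v_J)$.

In the uniform case, (A.1) and Lemma A.1 bound the right side of (A.2) by $C\varepsilon^2L$.

In the spherical case, the event $|Z|<d\varepsilon$ has probability at most $d\varepsilon$, and contributes at most $C\varepsilon^2L$. The rest of the ball is covered by the shells $R/2<|z|\le R$ with $R=2^{-j}\ge d\varepsilon$. On such a shell, $q\le CR^{1-d}$ and $|v_J-u_I|\le C\varepsilon R^{1/d}$. By Lemma A.1, the shell contributes at most
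$$C\,\varepsilon R^{1/d}\cdot R^{1-d}\cdot\varepsilon R^{d-1}L=C\varepsilon^2LR^{1/d}.$$
These terms sum to at most $C\varepsilon^2L$.

Finally, let $u_i\in K$. Then $b_i(y)\ge c_0|y-u_i|^2/2$ on a ball of fixed radius about $u_i$. Outside that ball, convexity gives $b_i(y)\ge c|y-u_i|$. Since $\Omega$ is bounded, $b_i(v_i)\ge c|v_i-u_i|^2$, and the result follows. ∎

### A.4 Proof of Proposition 3.2

Let $w=\psi-\psi_0$, and let $K_1\subset O$ be a compact neighborhood of $K$. We treat both parts together, with the following notation.

- In part (i), $e(R)=\varepsilon$ and $\mathcal E=\eta+\varepsilon\log(1/\varepsilon)$.
- In part (ii), $e(R)=\varepsilon(\varepsilon/R)^{d/2-1}$ and $\mathcal E=\eta$.

In both cases, the sum of $e(R)$ along any doubling sequence in $[\varepsilon,1]$ is at most $C\mathcal E$.

**Step 1: preliminary bounds.** We claim that, for small $\eta$,
$$\sup_{K_1}m\le C\eta^{2/(d+2)},\qquad\int_{K_1}|\nabla w|\,dz\le C\eta .\tag{A.3}$$
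The first bound follows from Proposition 3.1 and Lemma A.3. It holds on every compact subset of $O$, with constants depending on that subset.

For the second bound, suppose $Z\in K_1$. Then $v_J$ lies in a slightly larger compact set, so $|X_J-\nabla\psi_0(v_J)|\le C\eta^{2/(d+2)}$. Since $X_J\in\partial\psi_0(u_J)$, Lemma A.2 applied to $\psi_0$ shows that $u_J$ is close to $v_J$. In particular, $u_J$ lies in a fixed compact subset of $O$, and $X_J=\nabla\psi_0(u_J)$. Consequently,
$$|\nabla w(Z)|\le|\nabla\psi(Z)-X_J|+|\nabla\psi_0(u_J)-\nabla\psi_0(Z)|\le\omega_\psi(Z,d\varepsilon)+C|u_J-v_J|+C\varepsilon .$$
Take expectations on $\{Z\in K_1\}$. The first term contributes $O(\varepsilon)$, by Lemma A.1 on finitely many balls. The second contributes $O(\eta)$, by Proposition 3.1. Since $q$ is bounded below on $K_1$, this proves (A.3).

**Step 2: choice of a point.** Let $r_0\le1$ be such that $B(a,r_0)\subset K_1$ for all $a\in K$. Its value is fixed in Step 4. For $a\in K$, put
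$$H=\max_{z\in B(a,r_0)}(r_0-|z-a|)^d\,m(z).$$
The maximum is attained because $m$ is upper semicontinuous. Since $m(a)\le r_0^{-d}H$, it suffices to prove that $H\le C\mathcal E$ for small $\eta$.

Suppose this fails. Then there is a sequence of configurations, and of points $a$, along which $\eta\to0$ and $H/\mathcal E\to\infty$. All limits below are along this sequence.

Let $z_0$ be a maximizer, and put
$$\rho=(r_0-|z_0-a|)/2,\qquad M=m(z_0),\qquad x_0=\nabla\psi_0(z_0),\qquad A=D^2\psi_0(z_0).$$
Then $H=(2\rho)^dM$, and
$$m\le2^dM\ \text{ on }B(z_0,\rho),\qquad M/\mathcal E\to\infty,\qquad M/\rho\to0 .\tag{A.4}$$
The first statement follows from maximality, and the second from $M\ge H$. For the third, (A.3) gives
$$(M/\rho)^d=2^dM^{d+1}/H\le C\eta^{2(d+1)/(d+2)}/H\le C\eta/H\to0 .$$
In particular, $M\ge\varepsilon$ eventually.

**Step 3: a weak equation.** Let $M\le R\le c_1\rho$, with $c_1$ small. Let $h$ be smooth and supported in $B(x_0,R)$, with $|D^lh|\le R^{-l}$ for $0\le l\le d$. We claim that
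$$\Big|\int\{h(\nabla\psi)-h(\nabla\psi_0)\}\,d\mu\Big|=|P'h-Ph|\le CR^{d-1}e(R).\tag{A.5}$$
By Lemma A.2 and (A.4), any $z$ at which $\partial\psi$ or $\partial\psi_0$ meets $B(x_0,\sqrt d\,R)$ lies in $B(z_0,CR)$.

*Part (i).* We have $P'h-P_nh=\mathrm E[h(\nabla\psi(Z))-h(X_J)]$, where $P_n$ is the empirical measure of the $X_i$. By the preceding remark and (A.1),
$$|P'h-P_nh|\le R^{-1}\,\mathrm E\big[\omega_\psi(Z,d\varepsilon);\ |Z-z_0|\le CR\big].$$
By (A.4), $\omega_\psi(z_0,5CR)\le C'R$. Lemma A.1 therefore bounds the right side by a constant times $\varepsilon R^{d-1}$. The same argument applies to $Ph-P_nh$, with $(\psi_0,I)$ in place of $(\psi,J)$.

*Part (ii).* Let $\Gamma$ be the closed cube with center $x_0$ and side $2R$. Every box $G\subset\Gamma$ has $P(G)\le CR^d$. Hence
$$|P'(G)-P(G)|\le\varepsilon^{d/2}\big(2\sqrt{P(G)}+\varepsilon^{d/2}\big)\le C(\varepsilon R)^{d/2}.$$
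With inequalities between vectors read coordinatewise,
$$h(x)=\int_\Gamma\partial_1\cdots\partial_dh(s)\,\mathbf 1\{x\in\Gamma,\ x\ge s\}\,ds .$$
So $|P'h-Ph|\le C(\varepsilon R)^{d/2}$, which is (A.5).

**Step 4: averages at successive scales.** Let $\theta$ be a smooth radial probability density supported in the unit ball, and put $\theta_R=R^{-d}\theta(\cdot/R)$. Define
$$\beta(R)=\int\nabla w(z_0+A^{-1/2}y)\,\theta_R(y)\,dy .$$

The function $\theta_1-\theta_2$ is radial and has integral zero. By Newton's theorem, it equals $\Delta k$ for a smooth $k$ supported in $B(0,2)$. With $k_R=R^{2-d}k(\cdot/R)$, we get $\theta_R-\theta_{2R}=\Delta k_R$. Let $\tilde w(y)=w(z_0+A^{-1/2}y)$. Integration by parts gives, for each coordinate $j$,
$$\big[A^{-1/2}\{\beta(R)-\beta(2R)\}\big]_j=\int\partial_j\tilde w\,\Delta k_R\,dy=\int\nabla\tilde w\cdot\nabla\partial_jk_R\,dy .\tag{A.6}$$

Let $M\le R\le c_2\rho$, with $c_2$ small, and take
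$$h(x)=(\partial_jk_R)\big(A^{-1/2}(x-x_0)\big).$$
This function is supported in $B(x_0,CR)$ and satisfies $|D^lh|\le CR^{1-d-l}$ for $l\le d$. By (A.5), $|P'h-Ph|\le Ce(R)$.

For almost every $z\in B(z_0,CR)$, we have
$$h(\nabla\psi(z))-h(\nabla\psi_0(z))=\nabla h(\nabla\psi_0(z))\cdot\nabla w(z)+O(M^2R^{-d-1}),$$
$$q(z)\,\nabla h(\nabla\psi_0(z))=q(z_0)\,\nabla h\big(x_0+A(z-z_0)\big)+O(R^{\gamma-d}).$$
The first line is Taylor's formula with (A.4). The second uses $\nabla\psi_0(z)=x_0+A(z-z_0)+O(R^{1+\gamma})$ and the smoothness of $q$ on $K_1$. Outside $B(z_0,CR)$, all terms involving $h$ vanish.

Integrate in $z$ and substitute $y=A^{1/2}(z-z_0)$. The main term becomes $q(z_0)(\det A)^{-1/2}$ times the right side of (A.6). Hence
$$|\beta(R)-\beta(2R)|\le C\{e(R)+M^2/R+MR^\gamma\}.\tag{A.7}$$

Fix $\Lambda\ge1$. Let $R_*$ be the largest number of the form $2^j\Lambda M$, $j\ge0$, that does not exceed $c_2\rho$. It exists eventually by (A.4), and $R_*\ge c_2\rho/2$. By (A.3),
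$$|\beta(R_*)|\le C\rho^{-d}\eta\le CM\eta/H=o(M).$$
Summing (A.7) over the scales from $\Lambda M$ to $R_*$, and using $\mathcal E=o(M)$, we obtain
$$\limsup|\beta(\Lambda M)|/M\le C(\Lambda^{-1}+r_0^\gamma).$$
The constant $C$ here depends on neither $\Lambda$ nor $r_0$. We fix these two numbers so that
$$\limsup|\beta(\Lambda M)|/M\le1/2 .\tag{A.8}$$

**Step 5: blow-up.** Define the convex functions
$$\Psi(y)=M^{-2}\{\psi(z_0+My)-\psi(z_0)-Mx_0\cdot y\},\qquad|y|\le\rho/M .$$
Along a subsequence, $A\to A_\infty$, which is positive definite, and $q(z_0)$ has a positive limit. Since $M\to0$,
$$M^{-1}\{\nabla\psi_0(z_0+My)-x_0\}\to A_\infty y\quad\text{locally uniformly.}$$
By (A.4), a further subsequence of $\Psi$ converges locally uniformly to a convex function $\Psi_\infty$ on $\mathbb R^d$. The gradients converge almost everywhere and are locally bounded, and
$$|\nabla\Psi_\infty(y)-A_\infty y|\le2^d\quad\text{almost everywhere.}\tag{A.9}$$

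Let $f$ be smooth with compact support. Apply (A.5) to a constant multiple of $f((x-x_0)/M)$, with $R$ a constant multiple of $M$. The right side is $O(M^{d-1}\varepsilon)=o(M^d)$. Dividing by $M^d$ and passing to the limit gives
$$\int f(\nabla\Psi_\infty(y))\,dy=\int f(A_\infty y)\,dy .$$
Thus $\nabla\Psi_\infty$ pushes Lebesgue measure forward to $(\det A_\infty)^{-1}$ times Lebesgue measure.

By (A.9), the conjugate $\Psi_\infty^*$ is finite everywhere. Its set of points of nondifferentiability is null, and so is the preimage of that set under $\nabla\Psi_\infty$. For compact $G$, the preimage of $\partial\Psi_\infty(G)$ under $\nabla\Psi_\infty$ therefore differs from $G$ by a null set. It follows that
$$|\partial\Psi_\infty(G)|=(\det A_\infty)\,|G| .$$
In other words, $\Psi_\infty$ is an Alexandrov solution of $\det D^2\Psi_\infty=\det A_\infty$ on $\mathbb R^d$.

The Jörgens–Calabi–Pogorelov theorem states that every convex Alexandrov solution of $\det D^2\Psi=\text{const}>0$ on the whole of $\mathbb R^d$ is a quadratic polynomial (see Caffarelli and Li, 2003, or Figalli, 2017, Chapter 4). Together with (A.9), it gives $\nabla\Psi_\infty(y)=A_\infty y+b$ for a constant vector $b$.

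Since $m(z_0)=M$, each $\partial\Psi(0)$ contains a unit vector. Limits of these vectors belong to $\partial\Psi_\infty(0)=\{b\}$, so $|b|=1$. On the other hand, dominated convergence gives $\beta(\Lambda M)/M\to b$. This contradicts (A.8). ∎

### A.5 Proofs of Propositions 4.1 and 4.2

With probability at least $1-\alpha$, the rank vector $U$ of Proposition 2.1 satisfies $T(U)\le c_n(\alpha)$. On that event, $P$ is one of the laws in the union defining $\mathcal B_n$. For $\mathcal B_n^*$, the two requirements fail with probabilities at most $\alpha-1/n$ and $1/n$. This proves Proposition 4.1.

For large $n$, Proposition 2.1(ii) shows that both critical values are at most $C_0\delta_n$. Put $\varepsilon=C_1\delta_n$ with $C_1\ge C_0$. If $d\ge3$, take $C_1$ so large that $2t_n\le\varepsilon^{d/2}$. With probability tending to one,
$$T(U)\le\varepsilon,\qquad S(P_n,P)\le t_n,\qquad\varepsilon\sqrt{L_n}\le c .$$
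On this event, every law $P'$ entering either band satisfies Assumption 3.2 with $u=U$. Every law entering $\mathcal B_n^*$ also satisfies $S(P,P')\le2t_n$. The constants in Proposition 3.2 do not depend on $P'$, so Proposition 4.2 follows. ∎

### A.6 Proof of Proposition 4.3

Let $r=(a\log n/n)^{1/d}$, with $a>0$ to be chosen. Inside a fixed ball contained in $K$, take $N\ge cr^{-d}$ disjoint balls $B(z_k,r)$. Let $\zeta$ be smooth and compactly supported in the open unit ball, with $\nabla\zeta(0)\ne0$ and $\|D^2\zeta\|\le c_0/2$. Define
$$\psi_k(z)=\psi_0(z)+r^2\zeta\big((z-z_k)/r\big),\qquad P_k=\nabla\psi_k\#\mu .$$
Each $\psi_k$ is convex, so it is the potential of $P_k$. Moreover,
$$|\nabla\psi_k(z_k)-\nabla\psi_0(z_k)|=r|\nabla\zeta(0)| .$$

On $B(z_k,r)$, the maps $\nabla\psi_k$ and $\nabla\psi_0$ are diffeomorphisms that agree near the boundary. They therefore have the same image $G_k$. By strict convexity on the ball, neither map sends any other point into $G_k$. The sets $G_k$ are disjoint, and $P(G_k)\le Cr^d$.

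The Jacobians of both maps are bounded above and below on the ball. Hence $\ell_k=dP_k/dP$ is bounded by $C$ and equals one outside $G_k$. It follows that
$$\int\ell_k^2\,dP\le1+Cr^d,\qquad\int\ell_k\ell_l\,dP=1\quad(k\ne l).$$
The chi-square divergence of the mixture $\bar P=N^{-1}\sum_kP_k^{\otimes n}$ from $P^{\otimes n}$ is thus at most $N^{-1}e^{Cnr^d}=N^{-1}n^{Ca}$. This tends to zero if $Ca=1/2$.

Let $F$ be the event that $\mathcal C_n$ covers at least one of the $Q_{P_k}$ on $K$. Then $\bar P(F)\ge1-\alpha$, so $P^{\otimes n}(F)\ge1-\alpha-o(1)$. Under $P$, with probability at least $1-2\alpha-o(1)$, the band therefore covers both $Q_P$ and some $Q_{P_k}$. On that event, $\operatorname{diam}\mathcal C_n(z_k)\ge r|\nabla\zeta(0)|$. ∎

### A.7 Proof of Proposition 5.1

Let $v$ be a rank vector, under some law, with $T(v)\le c_n(\alpha)$. The first inequality in (A.2) uses no regularity. Apply it with $(g,\hat\chi)$ in place of $(u,\chi)$. Since $|v_J-g_I|\le2d\,c_n(\alpha)$, we get
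$$n^{-1}\sum_i\hat b_i(v_i)\le n^{-1}\sum_i\max\{\hat b_i(y):\ |y-g_i|\le2d\,c_n(\alpha)\}=\hat\kappa .$$
Hence $\mathcal B_n\subset\mathcal B_n^{\rm LP}$.

For the width, let $\varepsilon=C_1\delta_n$ as in Appendix A.5. Let $\xi_n$ be $\delta_n$ times a sufficiently large power of $\log n$. The following statements hold with probability tending to one.

First, $\hat\kappa\le C\varepsilon\,\mathrm E\,\omega_{\hat\chi}(Z,3d\varepsilon)$. The computation in Appendix A.3, without the factor $R^{1/d}$, gives
$$\hat\kappa\le C\varepsilon^2L_n\log(1/\varepsilon)\le\xi_n^2 .$$

Second, $\hat\chi$ is the potential of a law entering $\mathcal B_n$. By Proposition 4.2, $\partial\hat\chi$ is within $\xi_n$ of $\nabla\psi_0$ on any given compact subset of $O$. Let $K'\subset O$ be a compact neighborhood of $K$. For $U_i\in K'$, Lemma A.2 with $\psi=\hat\chi$, $z_0=U_i$, $z=g_i$ and $p=X_i$ gives $|g_i-U_i|\le C\xi_n$.

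Third, for these $i$, the derivative of $\hat b_i$ along any ray from $g_i$ is at least $c_0s-2\xi_n$ at distance $s$, up to a fixed distance. By convexity,
$$\hat b_i(y)\ge c|y-g_i|^2-C\xi_n^2\quad\text{on the fixed cube.}$$

Every feasible $v$ in the linear program therefore satisfies
$$n^{-1}\sum_{U_i\in K'}|v_i-U_i|^2\le C\xi_n^2 .$$
The constraints (5.1) imply $(x-X_i)\cdot(z-v_i)\ge0$ for all $i$. Lemma A.3 now gives $\operatorname{rad}(\mathcal B_n^{\rm LP},K)\le C\xi_n^{2/(d+2)}$, as required. ∎
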